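\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lm}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{remark}[defi]{Remark}
\newtheorem{example}[defi]{Example}
\newtheorem{thmA}{Theorem}
\renewcommand*{\thethmA}{\Alph{thmA}}

\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Com}{\mathcal{C}om}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Def}{Def}
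\DeclareMathOperator{\Env}{Env}
\DeclareMathOperator{\DK}{DK}

\title{Homotopy groups of mapping spaces of symmetric operads\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We compare the homotopy groups of the space of morphisms between two symmetric dg operads with the homology of the deformation complex, over any commutative ring. We attach a complexity $m\in\{1,2,\ldots,\infty\}$ to a morphism. It is $1$ for non-symmetric operads and at most $m$ for morphisms to or from an $E_m$-operad. We prove that the homotopy groups of degree at least $m+2$ are the homology groups of the deformation complex, and that $\pi_{m+1}$ is the adjoint group of a commutative ring structure on its homology. This extends a computation of Verstraete in the non-symmetric case. Both bounds are optimal for every $m$ and every prime $p$. Without a bound on the complexity, the comparison fails in every degree: in characteristic $p$, every connected nilpotent $p$-complete space of finite $p$-type is a component of an operadic mapping space whose deformation complex is acyclic in non-negative degrees.
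\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Two dg operads $\cO$ and $\cP$ over a commutative ring $\K$ determine a derived mapping space $\Map(\cO,\cP)$. When $\cP$ is the endomorphism operad of a complex, this is the space of homotopy $\cO$-algebra structures on that complex. A morphism $\phi:\cO\to\cP$ with cofibrant source also determines a \emph{deformation complex}
$$\Def(\phi)=\Sigma^{-1}\Der_\phi(\cO,\cP).$$
For a cobar construction $\cO=B^c(\cC)$, this is the convolution algebra $\Hom_\Sigma(\overline{\cC},\cP)$ with its differential twisted by $\phi$. We ask when there is an isomorphism
\begin{equation}\label{eq:formula}
\pi_{k+1}(\Map(\cO,\cP),\phi)\simeq H_k(\Def(\phi)).
\end{equation}
As in \cite{Ver}, our operads have no operations of arity $0$. We call an operad \emph{connected} if it is reduced to $\K$ in arity $1$.

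\subsection*{State of the art}

For connected operads over a field of characteristic $0$, formula \eqref{eq:formula} holds for every $k\geq1$, by the work of Yalin \cite{Yal} and Berglund \cite{Ber}.

Over an arbitrary field, Verstraete \cite[Theorems B and D]{Ver} treats connected \emph{non-symmetric} operads. He obtains \eqref{eq:formula} for $k\geq3$, describes $\pi_0$ and $\pi_1$, and identifies $\pi_2$ with $H_1(\Def(\phi))$ under the law $x+y+\phi\langle x,y\rangle$. For \emph{symmetric} operads, \cite[Theorem E]{Ver} gives a Maurer--Cartan model of the mapping space with recursively defined operations, but its higher homotopy groups are not computed. Fresse \cite{FreCom} computes them for maps from an $E_n$-operad to the commutative operad, where they vanish.

Roca i Lucio \cite{RiL} describes the homotopy groups of the integration of an absolute partition $\mathcal L_\infty$-algebra by non-linear equations. He also models $p$-adic homotopy types by such algebras, and points out that these models should be acyclic. His work suggests that \eqref{eq:formula} may fail, but it does not concern spaces of operad morphisms.

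\subsection*{Main results}

Let $\chi$ be the surjection operad, and let $\chi_1\subset\chi_2\subset\cdots$ be its filtration by $E_m$-operads. We say that $\phi$ has \emph{complexity at most $m$} if it lifts along the augmentation $\cP\otimes\chi_m\to\cP$, where the tensor product is taken arity-wise. We write $\DK(C)$ for the Dold--Kan space of a complex $C$, so that $\pi_i\DK(C)=H_i(C)$ for $i\geq0$.

\begin{thmA}\label{thmA}
Let $\K$ be a commutative ring, and let $\phi:\cO\to\cP$ be a morphism of symmetric operads of complexity at most $m$, where $m\geq1$.
\begin{enumerate}
\item[(i)] There is a weak equivalence of pointed spaces
$$\Omega^{m+1}(\Map(\cO,\cP),\phi)\simeq\DK(\Sigma^{-m}\Def(\phi)).$$
\item[(ii)] For every $k\geq m+1$, there is a group isomorphism $\pi_{k+1}(\Map(\cO,\cP),\phi)\simeq H_k(\Def(\phi))$.
\item[(iii)] The module $H_m(\Def(\phi))$ has an associative and commutative $\K$-bilinear product such that $\pi_{m+1}(\Map(\cO,\cP),\phi)$ is isomorphic to $H_m(\Def(\phi))$ with the group law $x\ast y=x+y+xy$.
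\end{enumerate}
\end{thmA}

No connectedness, augmentation, completeness or finiteness assumption is made. Non-symmetric operads give the case $m=1$ (Remark \ref{rem:ns}). The theorem also applies to every morphism whose source or target is an $E_m$-operad, or the chain operad of a simplicial operad over $E_m$. For a suitable $m$, it applies to every morphism out of a connected operad with finitely many cells (Proposition \ref{prop:examples}).

Neither bound can be lowered. At $\pi_{m+1}$, formula \eqref{eq:formula} holds for sets but not for groups, and at $\pi_m$ it fails for sets.

\begin{thmA}\label{thmB}
Let $\K=\Fp$, let $m\geq1$, and let $\cO$ be a cofibrant $E_m$-operad. There are a connected operad $\cP$ and a morphism $\phi:\cO\to\cP$ of complexity $m$ such that:
\begin{enumerate}
\item[(i)] the group $\pi_{m+1}(\Map(\cO,\cP),\phi)$ contains an element of order $p^2$;
\item[(ii)] $|\pi_m(\Map(\cO,\cP),\phi)|<|H_{m-1}(\Def(\phi))|<\infty$.
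\end{enumerate}
\end{thmA}

One would most like to remove the hypothesis on the complexity, and prove \eqref{eq:formula} for all connected symmetric operads, at least for large $k$. Our last result shows that this statement is false over every field of positive characteristic.

\begin{thmA}\label{thmC}
Let $\K$ be a field of characteristic $p>0$. Let $X$ be a connected nilpotent $p$-complete space whose homology groups with coefficients in $\Fp$ are finite. There are connected operads $\cO,\cP$ and a morphism $\phi:\cO\to\cP$ such that
$$\Map(\cO,\cP)_\phi\simeq X\qquad\text{and}\qquad H_k(\Def(\phi))=0\quad\text{for all }k\geq0,$$
where $\Map(\cO,\cP)_\phi$ is the component of $\phi$. If $\K$ is algebraically closed, one can take $\cP=\Com$.
\end{thmA}

Taking $X=K(\mathbb Z/p,k+1)$ contradicts \eqref{eq:formula} for any given $k\geq0$. Taking a completed sphere shows that a general computation of the homotopy groups of these mapping spaces would include the $p$-adic homotopy groups of spheres. Over a field, a connected operad is weakly equivalent to the cobar construction of its bar construction. So the spaces in Theorems \ref{thmB} and \ref{thmC} are among those of \cite[Theorem E]{Ver}. For morphisms of any complexity, we still obtain a non-linear model of the loop space (Theorem \ref{thm:loop}). We prove nothing new about $\pi_0$.

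The proofs use several known ideas. The description of loops of operad maps by bimodules is due to Dwyer and Hess \cite{DH}, and was extended by Ducoulombier \cite{Duc} and Hoang \cite{Hoa}. Hoang covers simplicial modules, and connective dg operads over $\mathbb Q$-algebras. We give a direct proof for unbounded complexes over any ring, with a cylinder modelled on Fresse's \cite{FreCyl}. The reason behind Theorem \ref{thmA}(i) is that the cochains of $S^m$ form a trivial $E_m$-algebra. This goes back to Berger and Fresse \cite{BF} and was greatly generalized by Heuts and Land \cite{HL}. For topological operads with source $E_m$, an $(m+1)$-fold delooping theorem is due to Ducoulombier and Turchin \cite{DT}. Theorem \ref{thmB} exploits the classical difference between a ring spectrum and its spectrum of units (see for instance \cite{MSt}). Theorem \ref{thmC} rests on Mandell's theorem \cite{Man}.

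\subsection*{Organization of the paper}

In \S\ref{sec:conv}, we fix conventions and study the complexity of a morphism. In \S\ref{sec:loop}, we construct the model of the loop space. Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} are proved in \S\ref{sec:linear}, \S\ref{sec:sharp} and \S\ref{sec:real} respectively.

\section{Conventions and notation}\label{sec:conv}

In \S\ref{sec:operads}, we recall the homotopy theory of operads. In \S\ref{sec:surj}, we recall the action of the surjection operad on cochains. In \S\ref{sec:complexity}, we define the complexity and bound it in examples.

\subsection{Operads and mapping spaces}\label{sec:operads}

Complexes are $\mathbb Z$-graded, with differentials of degree $-1$. Symmetric sequences and operads vanish in arity $0$. The operads form a model category whose weak equivalences and fibrations are the arity-wise quasi-isomorphisms and surjections \cite[\S1.3]{FreCyl}.

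A \emph{cell operad} is an operad $\cO=(\cF(V),d)$, where $V$ is the free symmetric sequence on a well-ordered set of homogeneous generators $v$, and $dv$ lies in the suboperad $\cO_{<v}$ generated by the earlier generators. A basis of $\cO$ is given by the planar trees whose vertices are labelled by generators and whose leaves are numbered. A \emph{cell resolution} is an acyclic fibration from a cell operad. Every operad has one, and we always replace the source of a morphism by a cell resolution before forming $\Map$ or $\Def$. Cell algebras and cell (bi)modules are defined in the same way.

We order finite multisets of generators by comparing the multiplicities of the largest generator at which they differ. This is a well-order. Replacing one generator by finitely many smaller ones makes a multiset strictly smaller.

We use two standard facts on derived mapping spaces (see \cite[Chapter 5]{Hov}). First, they are compatible with Quillen adjunctions. Second, for a cofibration $A\to B$ between cofibrant objects, the homotopy fibre of $\Map(B,Z)\to\Map(A,Z)$ over a given morphism is the mapping space from $B$ to $Z$ under $A$; there is a dual statement for objects over a fibrant base.

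\begin{remark}\label{rem:connected}
Let $\cP^\flat\to\cP$ be the connected operad which agrees with $\cP$ in arities $\geq2$. If all generators of $\cO$ have arity $\geq2$, then $\cO$ has a cosimplicial frame made of connected operads, obtained by attaching cells of arity $\geq2$. Hence replacing $\cP$ by $\cP^\flat$ changes neither $\Map(\cO,\cP)$ nor $\Def(\phi)$.
\end{remark}

We write $N^*(Y)$ for the normalized cochains of a simplicial set $Y$, placed in non-positive degrees. We set $\DK(C)_n=Z_0(C\otimes N^*(\Delta^n))$, where $Z_0$ denotes the cycles of degree $0$.

\subsection{The surjection operad}\label{sec:surj}

The following facts are from \cite[\S\S1.2, 1.6, 2.2]{BF} and \cite{MS}. A basis of $\chi(r)$ is given by the sequences $\theta=(\theta(1),\ldots,\theta(l))$ with values in $\{1,\ldots,r\}$ in which every value occurs and neighbouring terms differ. The degree of $\theta$ is $l-r$. The augmentation $\varepsilon:\chi\to\Com$ is an acyclic fibration.

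For $a\neq b$, an \emph{$(a,b)$-switch} of $\theta$ is a pair $t<t'$ with $\{\theta(t),\theta(t')\}=\{a,b\}$ such that neither value occurs strictly between $t$ and $t'$. Let $c_{ab}(\theta)$ be the number of $(a,b)$-switches. The sequences with $c_{ab}(\theta)\leq m$ for all $a\neq b$ span a suboperad $\chi_m$, and $\chi_1$ is the associative operad.

The Barratt--Eccles operad $\cE$ has suboperads $\cE_m=N_*(\mathcal W_m)$, where $\mathcal W_m$ is a simplicial model of the little $m$-cubes operad. Table reduction $\cE\to\chi$ restricts to weak equivalences $\cE_m\to\chi_m$. In particular the reduced homology of $\chi_m(r)$ vanishes in degrees $<m-1$.

The operad $\chi$ acts naturally on $N^*(Y)$. Let $S=\{s_0<\cdots<s_d\}$ be a face of $\Delta^n$. A \emph{cut} of $S$ is a sequence $0=n_0\leq\cdots\leq n_l=d$. Its $t$-th interval $(s_{n_{t-1}},\ldots,s_{n_t})$ receives the label $\theta(t)$. Let $S_a$ be the concatenation of the intervals labelled $a$. Then
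\begin{equation}\label{eq:cuts}
\theta(c_1,\ldots,c_r)(S)=\sum_{\text{cuts}}\pm\,c_1(S_1)\cdots c_r(S_r),
\end{equation}
where a term is zero if some $S_a$ repeats a vertex. Permutations act by iterated cup products.

\subsection{The complexity of a morphism}\label{sec:complexity}

\begin{defi}
Let $\phi:\cQ\to\cP$ be a morphism and $\cO\to\cQ$ a cell resolution. The \emph{complexity} of $\phi$ is the least $m\geq1$ such that $\cO\to\cP$ lifts to a morphism $\psi:\cO\to\cP\otimes\chi_m$. It is $\infty$ if there is no such $m$.
\end{defi}

Two cell resolutions factor through each other, so the choice of $\cO$ does not matter. The map $\cP\otimes\chi_m\to\cP$ is a fibration, and $-\otimes\chi_m$ preserves weak equivalences. The complexity therefore depends only on the isomorphism class of $\phi$ as an arrow of the homotopy category. A lift to $\cP\otimes\chi$ always exists, since $\cP\otimes\chi\to\cP$ is an acyclic fibration.

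\begin{prop}\label{prop:examples}\
\begin{enumerate}
\item[(a)] The complexity of a composite is at most the complexity of each factor.
\item[(b)] If $\cQ$ is the symmetrization of a non-symmetric operad, then $id_\cQ$ has complexity $1$.
\item[(c)] If $\cQ=N_*(\mathcal T)$ for a simplicial operad $\mathcal T$ with a morphism to $\mathcal W_m$, then $id_\cQ$ has complexity at most $m$. This applies to $\cQ=\cE_m$.
\item[(d)] Let $\cO$ be a cell operad. Suppose that $H_i(\cP(r))=0$ for $i\leq|v|-m$ whenever $v$ is a generator of arity $r$. Then every morphism $\cO\to\cP$ has complexity at most $m$.
\end{enumerate}
In particular, if $\cO$ has finitely many generators, all of arity $\geq2$, then the complexity of the morphisms out of $\cO$ is bounded in terms of $\cO$ alone.
\end{prop}

\begin{proof}
For (a), compose a lift of the first factor with the second factor tensored with $\chi_m$; or precompose a lift of the second factor with a lift of the first factor to cell resolutions. For (b), use the morphism $q\otimes\sigma\mapsto(q\otimes\sigma)\otimes\sigma$ to $\cQ\otimes\chi_1$. For (c), the Alexander--Whitney diagonal is a morphism of operads \cite[\S0]{BF}, which gives
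$$\cQ\to\cQ\otimes\cQ\to\cQ\otimes\cE_m\to\cQ\otimes\chi_m.$$

For (d), we lift one generator at a time. The obstruction for $v$ lies in $H_{|v|-1}(\cP(r)\otimes I)$, where $I$ is the kernel of $\varepsilon:\chi_m(r)\to\K$. The complex $I$ is homotopy equivalent to a complex of projective modules in degrees $\geq m-1$. Hence this group vanishes. For the last assertion, each $\cO(r)$ has finite rank, so (d) applies to $id_\cO$ for large $m$, and we conclude by (a).
\end{proof}

\section{A model for the loop space of a mapping space}\label{sec:loop}

In this section, $\cO=(\cF(V),d)$ is a cell operad. In \S\ref{sec:res}, we resolve $\cO$ as a bimodule over itself. In \S\ref{sec:model}, we deduce a model of $\Omega\Map(\cO,\cP)$, and in \S\ref{sec:equation} we write its simplices as the solutions of an equation.

\subsection{A resolution of $\cO$ as a bimodule}\label{sec:res}

An $\cO$-bimodule is a symmetric sequence with commuting left and right actions of $\cO$ for the composition product $\circ$. Choose a section $\cO\to\cO\otimes\chi$ of the augmentation. It makes $N\otimes N^*(\Delta^1)$ a functorial path object for any bimodule $N$, where $\chi$ acts on the second factor in the left action. Quillen's path object argument then gives a model structure on bimodules, whose weak equivalences and fibrations are the arity-wise quasi-isomorphisms and surjections; compare \cite[\S3.1]{BF}. The same holds for $\cO$-algebras.

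A \emph{pointed} bimodule is a bimodule with a chosen cycle of arity $1$ and degree $0$. Pointed bimodules form the model category of objects under the free bimodule $\cO\circ\K u\circ\cO$ on such a cycle $u$. An operad which receives a morphism from $\cO$ is a bimodule pointed by its unit.

Let $sV$ be the suspension of $V$, and consider the graded pointed bimodule
$$M=\cO\circ(\K u\oplus sV)\circ\cO.$$
Let $\pi:M\to\cO$ be the bimodule map with $\pi(u)=1$ and $\pi(sv)=0$. For $a\in\cO$, we write $u\cdot a$ for the right action of $a$ on $u$, and $a\cdot u=a(u,\ldots,u)$ for the left action. We define $M_{<v}\subset M$ by the same formula as $M$, with $\cO_{<v}$ and $V_{<v}$ in place of $\cO$ and $V$.

\begin{lm}\label{lm:res}
There is a bimodule differential on $M$ such that $du=0$ and
\begin{equation}\label{eq:dsv}
d(sv)=u\cdot v-v\cdot u-h_v,\qquad h_v\in M_{<v},\quad\pi(h_v)=0.
\end{equation}
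For any such differential, $\pi$ is an acyclic fibration.
\end{lm}

\begin{proof}
We begin with the second assertion. The map $\pi$ is a surjective chain map. A basis element of $M$ is a basis tree $T$ of $\cO$ whose vertices are marked $L$, $S$ or $R$, according to whether they belong to the left copy of $\cO$, to $sV$, or to the right copy. Along each path from the root to a leaf, the marks consist of some $L$'s, at most one $S$, and then some $R$'s. The positions of the $u$'s are determined by the marks.

Filter $M$ and $\cO$ by the multiset of generators labelling the tree. By transfinite induction, it suffices to show that $\pi$ is a quasi-isomorphism on the graded pieces. There the differential of $\cO$ vanishes and $d(sv)=u\cdot v-v\cdot u$. So the graded pieces of $M$ are direct sums of complexes $C(T)$, spanned by the markings of a fixed tree $T$.

We claim that $\pi:C(T)\to\K T$ is a homotopy equivalence. This is clear if $T$ has no vertex. Otherwise, let $T_1,\ldots,T_r$ be the subtrees above the root. The markings with root marked $L$ form a subcomplex, isomorphic up to a shift to $C(T_1)\otimes\cdots\otimes C(T_r)$. The quotient has two basis elements, with root marked $S$ or $R$ and all other vertices marked $R$. The differential sends the first to the second, up to sign. The claim follows by induction on the number of vertices.

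We now construct the differential by transfinite induction. Suppose that it is defined on $M_{<v}$. By the argument above, the kernel of $M_{<v}\to\cO_{<v}$ is acyclic. The element $u\cdot dv-dv\cdot u$ is a cycle in this kernel. Choose $h_v$ in the kernel with this boundary. Then \eqref{eq:dsv} gives $d^2(sv)=0$.
\end{proof}

We fix such a differential, so that $M$ is a cofibrant pointed bimodule.

\subsection{The loop space}\label{sec:model}

Let $\phi:\cO\to\cP$ be a morphism, and choose a lift $\psi:\cO\to\cP\otimes\chi$. For a finite simplicial set $Y$, we make
$$\cP^Y=\cP\otimes N^*(Y)$$
a pointed bimodule, with point $1\otimes1$. The right action is given by $\phi$ on the first factor. The left action is the restriction along $\psi$ of
$$(p\otimes\theta)(p_1\otimes c_1,\ldots,p_r\otimes c_r)=\pm\,p(p_1,\ldots,p_r)\otimes\theta(c_1,\ldots,c_r).$$
The maps $\cP\to\cP^{\Delta^n}$ are weak equivalences, and the maps $\cP^{\Delta^n}\to\cP^{\partial\Delta^n}$ are surjective. So $\cP^{\Delta^\bullet}$ is a simplicial frame of the pointed bimodule $\cP$. Therefore
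$$\cG_\bullet=\Mor_*(M,\cP^{\Delta^\bullet})$$
is a Kan complex which computes the mapping space of pointed bimodules from $M$ to $\cP$. Its base point is $f_0=\phi\pi$.

Let $D$ be the complex of derivations $M\to\cP$ along $f_0$ which vanish on $u$. These are the equivariant maps $x$ which commute with the right action and satisfy
$$x(a(n_1,\ldots,n_r))=\sum_i\pm\,\phi(a)(f_0n_1,\ldots,xn_i,\ldots,f_0n_r).$$
Such a map is freely determined by its values on the generators $sv$.

\begin{thm}\label{thm:loop}
There is a pointed weak equivalence $\Omega(\Map(\cO,\cP),\phi)\simeq\cG_\bullet$. The complex $D$ is quasi-isomorphic to $\Def(\phi)$.
\end{thm}

\begin{proof}
An operad under $\cO\amalg\cO$ is a pointed bimodule, with the first copy of $\cO$ acting on the left and the second on the right. This forgetful functor is right Quillen. Its left adjoint $\Env$ takes cells to cells, so that
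$$\Env(M)=\cF(V'\oplus V''\oplus sV),\qquad d(sv)=v''-v'-\overline{h}_v.$$
Here $V'$ and $V''$ are the two copies of $V$, and $\overline h_v$ involves only the generators $w',w'',sw$ with $w<v$. By transfinite induction, we may replace each generator $v''$ by $d(sv)$. This gives an isomorphism
\begin{equation}\label{eq:cyl}
\Env(M)\simeq\cO\amalg\cF(J),
\end{equation}
where $\cO$ is the first copy, and $J$ is the contractible free symmetric sequence on the elements $sv$ and $d(sv)$. Thus the first inclusion $\cO\to\Env(M)$ is an acyclic cofibration. The map $\Env(M)\to\cO$ adjoint to $\pi$ is the identity on both copies of $\cO$. Hence $\Env(M)$ is a cylinder object for $\cO$.

It follows that $\Omega(\Map(\cO,\cP),\phi)$ is the homotopy fibre of
$$\Map(\Env(M),\cP)\to\Map(\cO\amalg\cO,\cP)$$
over $(\phi,\phi)$. This fibre is the mapping space from $\Env(M)$ to $\cP$ under $\cO\amalg\cO$, which is $\cG_\bullet$ by adjunction.

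Let $Z$ be the complex of derivations $\Env(M)\to\cP$, along $\Env(M)\to\cO\to\cP$, which vanish on the first copy of $\cO$. By \eqref{eq:cyl}, the complex $Z\simeq\Hom_\Sigma(J,\cP)$ is acyclic. Restriction to the second copy is a surjection $Z\to\Der_\phi(\cO,\cP)$ with kernel $D$. Hence $D$ is quasi-isomorphic to $\Sigma^{-1}\Der_\phi(\cO,\cP)$.
\end{proof}

\subsection{The equation of a simplex}\label{sec:equation}

\begin{lm}\label{lm:unit}
For $\theta\in\chi(r)$ and $c\in N^*(\Delta^n)$, we have $\theta(1,\ldots,1,c,1,\ldots,1)=\varepsilon(\theta)c$.
\end{lm}

\begin{proof}
Let $\theta$ be a basis sequence, and let $c$ be in position $a$. In a non-zero term of \eqref{eq:cuts}, each $S_b$ with $b\neq a$ is a single vertex. So $b$ occurs once in $\theta$, and its interval is a point. If $a$ occurred twice, then $S_a$ would repeat a vertex. Thus only permutations contribute, and they act by cup products.
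\end{proof}

An element $x\in(D\otimes N^*(\Delta^n))_0$ determines a map of graded pointed bimodules $f_x:M\to\cP^{\Delta^n}$, by $f_x(sv)=x(sv)$. Every such map has this form. It lies in $\cG_n$ if and only if $d(x(sv))=f_x(d(sv))$ for all $v$.

Expand $d(sv)$ in the basis of marked trees, and sort the terms by their number $r$ of vertices marked $S$. The terms with $r=0$ contribute $f_0(d(sv))\otimes1=0$. By Lemma \ref{lm:unit}, the terms with $r=1$ contribute the value of the derivation $x$ on $d(sv)$. Therefore
\begin{equation}\label{eq:MC}
\cG_n=\Big\{x\in(D\otimes N^*(\Delta^n))_0\ \Big|\ \partial x=\sum_{r\geq2}q_r(x,\ldots,x)\Big\},
\end{equation}
where $\partial$ is the differential of $D\otimes N^*(\Delta^n)$. Here $q_r(x_1,\ldots,x_r)(sv)$ is obtained from the terms with $r$ vertices marked $S$, by applying $x_i$ to the $i$-th of them and using the actions on $\cP^{\Delta^n}$. The sum is finite on each generator.

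The map $q_r$ is $\K$-multilinear. On the cochain factors, it applies operations of $\chi$ occurring in $\psi$ to the $r$ given cochains and some copies of $1$.

\begin{example}\label{ex:cobar}
Let $\cC$ be a connected cooperad whose underlying symmetric sequence is a free cell complex, and let $\cO=B^c(\cC)$. The two-sided Koszul complex $\cO\circ\cC\circ\cO$ (see \cite[Chapter 6]{LV} and \cite{FreCyl}) has a differential of the form \eqref{eq:dsv}, so we may take it for $M$. With $f=1+x\in\Hom_\Sigma(\cC,\cP\otimes N^*(\Delta^n))$, equation \eqref{eq:MC} takes the closed form
$$\partial f=f\star\phi-\psi\circledcirc f.$$
Here $\phi$ and $\psi$ are viewed as twisting morphisms, $\star$ is the pre-Lie product, and $(\psi\circledcirc f)(c)=\sum\psi(c_0)(fc_1,\ldots,fc_r)$ is defined by the full decomposition of $c$.
\end{example}

\section{The homotopy groups of a morphism of finite complexity}\label{sec:linear}

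In \S\ref{sec:overlap}, we show that an operation of $\chi_m$ vanishes on faces with too many common vertices. In \S\ref{sec:proofA}, we apply this to equation \eqref{eq:MC} and prove Theorem \ref{thmA}.

\subsection{Interval cuts of overlapping faces}\label{sec:overlap}

For a face $F\subset[n]=\{0,\ldots,n\}$, let $F^\vee\in N^*(\Delta^n)$ be the dual basis element.

\begin{lm}\label{lm:overlap}
Let $\theta\in\chi(r)$ be a basis sequence with $\theta(F_1^\vee,\ldots,F_r^\vee)\neq0$. Then this cochain is a multiple of $(F_1\cup\cdots\cup F_r)^\vee$, and
$$c_{ab}(\theta)\geq|F_a\cap F_b|\qquad\text{for all }a\neq b.$$
The inequality is strict if there is a vertex $i$ with $i\in F_a\setminus F_b$ and $i+1\in F_b\setminus F_a$.
\end{lm}

\begin{proof}
Take a face $S$ and a cut of $S$ with $S_a=F_a$ for all $a$. Then $S$ is the union of the $F_a$, which gives the first assertion. For $s\in S$, let $I_s$ be the set of indices $t$ such that $s$ lies in the $t$-th interval. It consists of consecutive integers, and $\max I_s\leq\min I_{s'}$ for $s<s'$.

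If $s\in F_a\cap F_b$, then both labels $a$ and $b$ occur in $I_s$. So $I_s$ contains both ends of an $(a,b)$-switch. Two different sets $I_s$ have at most one common element, so these switches are distinct. This proves the inequality.

In the last situation, choose $t\in I_i$ labelled $a$ and $t'\in I_{i+1}$ labelled $b$. Then $t<t'$, and $[t,t']$ contains an $(a,b)$-switch. This interval meets each $I_s$ with $s\neq i,i+1$ in at most one element. So this switch has not yet been counted.
\end{proof}

In $N^*(\Delta^{k+1})$, put $e=[k+1]^\vee$ and $e_i=([k+1]\setminus\{i\})^\vee$.

\begin{lm}\label{lm:three}
Let $k\geq m\geq1$. Apply an operation of $\chi_m$ to cochains taken from $\{1,e_0,e_1,e_2,e\}$, with at least two inputs different from $1$. The result is zero, unless $k=m$ and the inputs different from $1$ are exactly one $e_0$ and one $e_2$. In that case it is a multiple of $e$.
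\end{lm}

\begin{proof}
Write $1$ as the sum of the duals of the vertices, and apply Lemma \ref{lm:overlap} to a pair of inputs different from $1$. If they are equal, or one of them is $e$, their faces have at least $k+1>m$ common vertices. If they are $e_i$ and $e_j$ with $i\neq j$, their faces have $k$ common vertices, and the inequality is strict when $|i-j|=1$. So the result vanishes unless $k=m$ and every such pair is $\{e_0,e_2\}$. This leaves exactly two such inputs, and the union of their faces is $[k+1]$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}\label{sec:proofA}

Choose $\psi$ with values in $\cP\otimes\chi_m$. By Theorem \ref{thm:loop}, it suffices to study $\cG_\bullet$ and $D$.

\begin{proof}[Proof of (i)]
Let $S^m=\Delta^m/\partial\Delta^m$. Then $N^*(S^m)$ is the subalgebra of $N^*(\Delta^m)$ spanned by $1$ and $\sigma=[m]^\vee$. By Lemma \ref{lm:overlap}, an operation of $\chi_m$ vanishes as soon as two of its inputs are equal to $\sigma$. Together with Lemma \ref{lm:unit}, this shows that $\cP^{S^m}$ is the split square-zero extension $\cP\ltimes\Sigma^{-m}\cP$ of the pointed bimodule $\cP$.

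The bimodule $\cP^{S^m}$ is the cotensor of $\cP$ by $S^m$ defined by our frame. Hence $\Omega^m\cG_\bullet$ is the homotopy fibre over $f_0$ of $\Map_*(M,\cP^{S^m})\to\Map_*(M,\cP)$. This is the mapping space from $M$ to $\cP\ltimes\Sigma^{-m}\cP$ in pointed bimodules over $\cP$. In that category, the split square-zero extensions
$$\cP\ltimes\big(\Sigma^{-m}\cP\otimes N^*(\Delta^\bullet)\big)$$
form a simplicial frame. A morphism over $\cP$ from $M$ to the $n$-th of them is a cycle of degree $0$ in $\Sigma^{-m}D\otimes N^*(\Delta^n)$. Thus $\Omega^m\cG_\bullet\simeq\DK(\Sigma^{-m}D)$.
\end{proof}

\begin{proof}[Proof of (ii) and (iii)]
Let $k\geq m$. A $k$-simplex of $\cG_\bullet$ with trivial boundary has the form $z\otimes[k]^\vee$ with $z\in D_k$. By Lemma \ref{lm:overlap}, equation \eqref{eq:MC} reduces to $\partial z=0$. So these simplices are the $k$-cycles of $D$.

Now consider a $(k+1)$-simplex whose first three faces have trivial boundary and whose other faces are trivial. It has the form
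$$x=x_0\otimes e_0+x_1\otimes e_1+x_2\otimes e_2+y\otimes e,\qquad x_i\in D_k,\quad y\in D_{k+1}.$$
The differential of $e_i$ is $(-1)^ie$, up to a sign independent of $i$. By Lemma \ref{lm:three}, equation \eqref{eq:MC} is equivalent to $\partial x_0=\partial x_1=\partial x_2=0$ together with
\begin{equation}\label{eq:law}
x_1=x_0+x_2+b(x_0,x_2)\pm\partial y.
\end{equation}
Here $b:D_k\times D_k\to D_k$ is $\K$-bilinear, and $b=0$ if $k>m$.

In a Kan complex, two $k$-simplices $x_0,x_1$ with trivial boundary are homotopic if and only if some simplex has faces $(x_0,x_1,\ast,\ldots,\ast)$. Taking $x_2=0$ in \eqref{eq:law} therefore gives a bijection $\pi_k\cG_\bullet\simeq H_k(D)$.

For any cycles $x_0$ and $x_2$, the Kan condition provides a simplex with faces $(x_0,x_1,x_2,\ast,\ldots,\ast)$, and the class of $x_1$ is the product of the classes of $x_0$ and $x_2$. The group $\pi_k\cG_\bullet\simeq\pi_{k+1}\Map(\cO,\cP)$ is abelian, so the order is immaterial. By \eqref{eq:law}, the element $b(x_0,x_2)$ is a cycle and
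$$[x_0]\ast[x_2]=[x_0]+[x_2]+[b(x_0,x_2)].$$
For $k>m$, this proves (ii).

For $k=m$, the formula shows that $[b(x_0,x_2)]$ depends only on $[x_0]$ and $[x_2]$. It thus defines a bilinear product on $H_m(D)$ with $x\ast y=x+y+xy$. This product is commutative because $\ast$ is. It is associative because
$$(x\ast y)\ast z-x\ast(y\ast z)=(xy)z-x(yz).\qedhere$$
\end{proof}

\begin{remark}\label{rem:ns}
The arguments of \S\ref{sec:loop} and \S\ref{sec:linear} also apply in the category of non-symmetric operads. One omits the numbering of the leaves, and defines the left action on $\cP^Y$ by $\phi$ and the iterated cup products $(1,2,\ldots,r)\in\chi_1(r)$. Theorem \ref{thmA} then holds with $m=1$. In Example \ref{ex:cobar}, the map $b$ is the brace $\phi\langle-,-\rangle$, up to sign and the order of its arguments. This gives the description of $\pi_k$ for $k\geq2$ in the setting of \cite[Theorem D]{Ver}, now over any ring and without connectedness.
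\end{remark}

\section{Optimality of the range}\label{sec:sharp}

In this section and the next one, $\K$ is a field. In \S\ref{sec:eval}, we relate bimodules to algebras. In \S\ref{sec:units}, we construct operadic mapping spaces whose homotopy groups are cohomology groups with coefficients in a space of units. In \S\ref{sec:proofB}, we prove Theorem \ref{thmB}.

\subsection{Evaluation of bimodules on an algebra}\label{sec:eval}

Let $\cO$ be a cell operad and $H$ an $\cO$-algebra. For a complex $R$, the sequence $\End_{H,R}(n)=\Hom(H^{\otimes n},R)$ is a right $\cO$-module. It is a bimodule if $R$ is an $\cO$-algebra. The functor $R\mapsto\End_{H,R}$ has the left adjoint $N\mapsto N\circ_\cO H$, both from right modules to complexes and from bimodules to algebras (see \cite{FreMod}). Both adjunctions are Quillen, since $\End_{H,-}$ preserves surjections and quasi-isomorphisms.

\begin{lm}\label{lm:flat}
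A cell bimodule $N$ is a cofibrant right module. Consequently, a weak equivalence from $N$ to a bimodule $N'$ which is cofibrant as a right module induces a weak equivalence $N\circ_\cO H\to N'\circ_\cO H$.
\end{lm}

\begin{proof}
Write $N=\cO\circ W\circ\cO$. As a graded right module, $N$ is free on the elements $T(w_1,\ldots,w_r)$, where $T$ is a planar tree labelled by generators of $\cO$ and the $w_i$ are generators of $W$. Order these elements first by the multiset of the $w_i$, and then by the multiset of labels of $T$. The differential of each of them lies in the right submodule generated by strictly smaller ones. So $N$ is a cell right module. The second assertion follows from Ken Brown's lemma.
\end{proof}

\subsection{Twisted group algebras}\label{sec:units}

Let $\K=\Fp$, $G=\mathbb Z/p$ and $Y=K(G,m)$. Cohomology has coefficients in $\Fp$. Choose a cell resolution $\cO\to\cE_m$ whose generators have arity $\geq2$ and degree $\geq0$.

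Let $R$ be a finite-dimensional graded commutative algebra with zero differential. We assume that $R_0=\K$, and that the other non-zero components of $R$ have degree $\geq m+2$. Let $\cP_R(n)$ be the module of functions $G^n\to R$, with the composition
$$(f\circ_ig)(a_1,\ldots,a_{n+l-1})=f(a_1,\ldots,a_i+\cdots+a_{i+l-1},\ldots,a_{n+l-1})\;g(a_i,\ldots,a_{i+l-1})$$
for $g$ of arity $l$. This is the operad of $R$-multilinear operations on $R[G]$ which respect the $G$-grading. The constant functions $1$ define a morphism $\Com\to\cP_R$. The composite
$$\phi_R:\cO\to\cE_m\to\Com\to\cP_R$$
has complexity at most $m$, by Proposition \ref{prop:examples}.

Let $U_R$ be the component of $1$ in $\Omega^\infty R$, with its multiplicative infinite loop structure. Thus $\pi_iU_R=R_i$ for $i>0$.

\begin{lm}\label{lm:units}
At the base point $\phi_R$, we have a group isomorphism and a bijection
$$\pi_{m+1}\Map(\cO,\cP_R)\simeq[Y,U_R]_*,\qquad\pi_m\Map(\cO,\cP_R)\simeq[Y,BU_R]_*.$$
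\end{lm}

\begin{proof}
Let $H=\K[G]$. Both $H$ and $R$ are $\cO$-algebras through $\Com$, and $\cP_R=\End_{H,R}$ as bimodules. By Theorem \ref{thm:loop}, the loop space of $\Map(\cO,\cP_R)$ is the homotopy fibre of the map from the space of bimodule maps $M\to\cP_R$ to the space of values of $u$. By Lemma \ref{lm:flat}, the map $M\circ_\cO H\to H$ is a weak equivalence, and $u$ defines a linear section of it. By adjunction, the loop space is thus the homotopy fibre of the forgetful map
$$\Map_{\cO\text{-alg}}(H,R)\to\Map_{\K}(H,R)$$
over the linear map which sends every element of $G$ to $1$.

By the rectification theorem \cite[Theorem 4.1.1]{Hin}, the $\cO$-algebras present the $\infty$-category of non-unital $E_m$-algebras in the derived category of $\K$. The chain functor on spaces is symmetric monoidal, with right adjoint $\Omega^\infty$. So the forgetful map is the map from the space of non-unital $E_m$-maps $G\to\Omega^\infty R$ to $(\Omega^\infty R)^G$. To compute the fibre, we may replace $\Omega^\infty R$ by $U_R$.

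Let $G^+$ be the commutative monoid obtained by adjoining a new unit to $G$. Its group completion is $G$, since $BG^+$ is the fat realization of the nerve of $G$. As $U_R$ is group-like, we get
$$\Map_{E_m}^{\mathrm{nu}}(G,U_R)\simeq\Map_{E_m}(G^+,U_R)\simeq\Map_*(Y,B^mU_R).$$
The space $(U_R)^G$ is $(m+1)$-connected. Hence the loop space of $\Map(\cO,\cP_R)$ and the space $\Map_*(Y,B^mU_R)$ have the same $\pi_i$ for $i\leq m$. Take $i=m$ and $i=m-1$.
\end{proof}

\begin{lm}\label{lm:linearcount}
The set $H_{m-1}(\Def(\phi_R))$ is in bijection with $\prod_{i>0}H^{i+1}(Y;R_i)$.
\end{lm}

\begin{proof}
We have $\cP_R=\cP_\K\otimes R$, and $\phi_R$ takes values in $\cP_\K$. So $\Def(\phi_R)=\Def(\phi_\K)\otimes R$ does not depend on the product of $R$. We may therefore assume that the ideal $R_{>0}$ has square zero. Then $U_R$ is the additive group $\Omega^\infty R_{>0}$, and $BU_R=\prod_{i>0}K(R_i,i+1)$.

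Choose $\psi$ with values in $\cP_\K\otimes\chi$. The generators $sv$ have positive degree, while $\cP_\K\otimes N^*(\Delta^n)$ lies in non-positive degrees. So every $x\in(D\otimes N^*(\Delta^n))_0$ takes the generators to $\cP_\K\otimes R_{>0}\otimes N^*(\Delta^n)$. All the terms $q_r(x,\ldots,x)$ in \eqref{eq:MC} then vanish, and $\cG_\bullet=\DK(D)$. Hence $H_{m-1}(\Def(\phi_R))\simeq\pi_m\Map(\cO,\cP_R)$, and we conclude by Lemma \ref{lm:units}.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}\label{sec:proofB}

For $2j\geq m+2$, let $R(j)=\K[t]/(t^{p+1})$ with $|t|=2j$, and put $U=U_{R(j)}$. The first Postnikov section $BU\to K(\Fp,2j+1)$ defines a class $\iota\in H^{2j+1}(BU)$. For $p=2$, we read $\beta P^j$ as $Sq^1Sq^{2j}$, which is the squaring operation in degree $2j+1$.

We use the following theorem of Kraines \cite[Theorem 14]{Kra}. Let $p$ be odd, and let $a_1,\ldots,a_{p-1}$ be cochains with $|a_1|=2j+1$ and $\delta a_n=\sum_{i+i'=n}a_ia_{i'}$ for $1\leq n<p$. Then $\sum_{i+i'=p}a_ia_{i'}$ represents $\pm\beta P^j[a_1]$. For $p=2$, the same statement is immediate.

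\begin{lm}\label{lm:kraines}
We have $\beta P^j\iota=0$.
\end{lm}

\begin{proof}
The inclusion $U\to\Omega^\infty R(j)$ is multiplicative. It corresponds to a morphism $C_*(U)\to R(j)$ in the homotopy category of dg algebras, which is an isomorphism on $H_{2j}$. Let $Z$ be a $1$-reduced simplicial model of $BU$. By Adams' theorem \cite{Ada}, the cobar construction of $N_*(Z)$ is a cofibrant model of $C_*(U)$. Our morphism is therefore represented by a twisting cochain
$$a_1t+\cdots+a_pt^p,\qquad a_i\in N^{2ji+1}(Z),$$
where $[a_1]$ is a non-zero multiple of $\iota$. After changing the sign of all the $a_i$ if necessary, the twisting equation reads $\delta a_n=\sum_{i+i'=n}a_ia_{i'}$ for $1\leq n\leq p$. The case $n=p$ and Kraines' theorem give $\beta P^j[a_1]=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Consider the fundamental class of $Y$ and its Bockstein. Let $w$ be the one of odd degree $2a+1$, and $z$ the one of even degree $2c$. We use the computation of $H^*(Y)$ by Serre and Cartan \cite{Car}. For $p=2$, it is a polynomial algebra, in which $w$ and $z$ are non-zero. For odd $p$, it is a free graded commutative algebra, and $z$ and $\beta P^aw$ are among its polynomial generators. Choose $n$ with $2nc\geq m+2$.

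First take $j=nc$. The group $[Y,U]_*$ is the multiplicative group $1+\bigoplus_{i=1}^pH^{2ji}(Y)t^i$. In this group,
$$(1+z^nt)^p=1+z^{np}t^p\neq1,\qquad(1+z^nt)^{p^2}=1.$$
By Lemma \ref{lm:units}, the group $\pi_{m+1}\Map(\cO,\cP_{R(j)})$ has an element of order $p^2$.

For any $j$, the Postnikov tower of the infinite loop space $BU$ gives
$$\big|[Y,BU]_*\big|\leq\prod_{i=1}^p\big|H^{2ji+1}(Y)\big|=\big|H_{m-1}(\Def(\phi_{R(j)}))\big|<\infty,$$
where the equality is Lemma \ref{lm:linearcount}. The first inequality is strict if the homomorphism $[Y,BU]_*\to H^{2j+1}(Y)$ defined by $\iota$ is not surjective.

Now take $j=a+nc$ and $y=wz^n\in H^{2j+1}(Y)$. For odd $p$, the Cartan formula and instability give
$$\beta P^jy=(\beta P^aw)\,z^{np}\neq0.$$
For $p=2$, we have $\beta P^jy=y^2\neq0$. By Lemma \ref{lm:kraines}, the class $y$ is not pulled back from $\iota$. So the inequality is strict for this $j$.

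Let $\cP=(\cP_{R(nc)}\times\cP_{R(a+nc)})^\flat$, and let $\phi$ be given by the two morphisms above. Mapping spaces and deformation complexes preserve products of targets. By Remark \ref{rem:connected} and Lemma \ref{lm:units}, assertions (i) and (ii) hold. The morphism $\phi$ factors through $\cE_m$, so its complexity is at most $m$. It cannot be smaller, since Theorem \ref{thmA}(ii) would then make $\pi_{m+1}$ an $\Fp$-vector space.
\end{proof}

\section{Realization of $p$-adic homotopy types}\label{sec:real}

Let $\K$ be a field of characteristic $p$, let $\LL$ be an algebraic closure of $\K$, and let $X$ be as in Theorem \ref{thmC}. In \S\ref{sec:operadX}, we construct an operad from the cochains of $X$. In \S\ref{sec:proofC}, we compute its mapping space to $\Com\otimes\LL$.

We use two results on $E_\infty$-algebras.
\begin{enumerate}
\item[(M)] The canonical map from $X$ to the derived space of maps of unital $E_\infty$-algebras $N^*(X;\LL)\to\LL$ over $\LL$ is a weak equivalence. This is Mandell's theorem, in the form in which it is proved in \cite{Man}; see Appendix A there for fields other than $\overline{\mathbb F}_p$.
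\item[(L)] The $E_\infty$-cotangent complex of $N^*(X;\Fp)$ over $\Fp$ vanishes. For $\pi$-finite spaces whose homotopy groups are $p$-groups, this is proved by Lurie \cite[\S2.4]{Lur}. The general case follows, since $N^*(X;\Fp)$ is the filtered colimit of the cochain algebras of the stages of the $p$-profinite completion of $X$.
\end{enumerate}

\subsection{An operad associated to a space}\label{sec:operadX}

Choose a base point of $X$, and let $B=\widetilde N^*(X;\Fp)\otimes\K$ be its reduced cochains, a non-unital $\cE$-algebra. Let $\cA\to\Com$ be a cell resolution whose generators have arity $\geq2$ and degree $\geq0$. It lifts along the acyclic fibration $\cE\otimes\cA\otimes\cA\to\Com$ to a morphism
$$\lambda:\cA\to\cE\otimes\cA\otimes\cA.$$
Augmenting the last two factors gives a weak equivalence $\lambda_0:\cA\to\cE$ over $\Com$, through which $B$ becomes an $\cA$-algebra. We regard $\K$ and $\LL$ as $\cA$-algebras through $\Com$.

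\begin{lm}\label{lm:N}
There is a cell $\cA$-bimodule $N$, with generators of arity $\geq2$, such that the cell algebra $B'=N\circ_\cA\K$ is weakly equivalent to $B$.
\end{lm}

\begin{proof}
Let $\boxtimes$ be the tensor product of symmetric sequences, for which arities add. It makes right $\cA$-modules a symmetric monoidal category, in which $\cA$ is an $\cA$-algebra. Hence
$$N'=B\otimes(\cA\boxtimes\cA)$$
is an algebra over $\cE\otimes\cA\otimes\cA$ in right $\cA$-modules. By restriction along $\lambda$, it is an $\cA$-bimodule. As a right module, it is free on the complex $B\otimes\K[\Sigma_2]$ placed in arity $2$, so it is cofibrant. The functor $-\circ_\cA\K$ is symmetric monoidal. It therefore gives an isomorphism of $\cA$-algebras
$$N'\circ_\cA\K\simeq B\otimes\K\otimes\K=B.$$
Since $N'(1)=0$, there is a cell resolution $N\to N'$ with generators of arity $\geq2$. By Lemma \ref{lm:flat}, the map $N\circ_\cA\K\to B$ is a weak equivalence.
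\end{proof}

The forgetful functor from operads under $\cA$ to $\cA$-bimodules is right Quillen. Let $\cO$ be the image of $N$ under its left adjoint. It is obtained from $\cA$ by attaching one cell for each generator of $N$. So $\cO$ is a connected cell operad.

Let $\cP=\Com\otimes\LL$, viewed as an operad over $\K$, and let $\phi_0:\cA\to\Com\to\cP$ be the canonical morphism. As a bimodule, $\cP=\End_{\K,\LL}$. Let $\phi:\cO\to\cP$ be the extension of $\phi_0$ which corresponds to the zero map $N\to\cP$.

\subsection{Proof of Theorem \ref{thmC}}\label{sec:proofC}

\begin{proof}
The component of $\phi_0$ in $\Map(\cA,\cP)$ is contractible; compare \cite{FreCom}. Indeed, in Theorem \ref{thm:loop} applied to $\phi_0$, the generators $sv$ have positive degree and $\cP^{\Delta^n}$ lies in non-positive degrees. So $\cG_\bullet$ is a point.

It follows that the homotopy fibre $F$ of $\Map(\cO,\cP)\to\Map(\cA,\cP)$ over $\phi_0$ is a union of components of $\Map(\cO,\cP)$, and it contains $\phi$. The two Quillen adjunctions and Lemma \ref{lm:N} give
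$$F\simeq\Map_{\cA\text{-bimod}}(N,\End_{\K,\LL})\simeq\Map_{\cA\text{-alg}}(B',\LL)\simeq\Map_{\cE\text{-alg}}(B,\LL).$$
The last step uses that the weak equivalence $\lambda_0$ between $\Sigma$-cofibrant operads induces a Quillen equivalence on algebras \cite[Theorem 12.5.A]{FreMod}.

We now extend scalars to $\LL$ and adjoin a unit. Both operations are left Quillen and preserve all weak equivalences. Since $X$ has finite mod $p$ homology groups, the map $\LL\oplus(B\otimes_\K\LL)\to N^*(X;\LL)$ is a weak equivalence. By (M), we obtain $F\simeq X$. As $X$ is connected, $F$ is the component of $\phi$.

It remains to compute the deformation complex. Restriction to $\cA$ is a surjection
$$\Der_\phi(\cO,\cP)\to\Der_{\phi_0}(\cA,\cP),$$
whose target lies in degrees $\leq0$. By the same two adjunctions, its kernel is the complex of derivations $B'\to\LL$ along the zero map. This complex is $\Hom_\K(QB',\LL)$, where $QB'$ denotes the indecomposables of $B'$. Since $B'$ is cofibrant, $QB'$ computes the fibre at the base point of the cotangent complex of $N^*(X;\Fp)\otimes\K$. It is acyclic by (L). Hence $H_i(\Der_\phi(\cO,\cP))=0$ for $i\geq1$, that is, $H_k(\Def(\phi))=0$ for $k\geq0$.

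Finally, Remark \ref{rem:connected} allows us to replace $\cP$ by the connected operad $\cP^\flat$. If $\K$ is algebraically closed, this operad is $\Com$.
\end{proof}

\end{document}
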